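\documentclass[aps]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Magnetic branes in Gauss-Bonnet and Lovelock gravity with nonlinear electrodynamics:\\
an exact stability criterion from the deficit angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deficit angle of a horizonless magnetic brane is known to be independent of the Gauss-Bonnet coefficient. In this paper we show that this angle also decides whether the brane is stable. We consider Lovelock gravity of any order with a general nonlinear electrodynamics in $d\geq 4$ dimensions, without expanding in the couplings. We treat all coupled gravitational and electromagnetic modes, holding the cone angle and the boundary data fixed. Suppose that the deficit angle is nonnegative and that the kinetic and gradient terms of the perturbations are positive. We prove that there is no growing mode if and only if the derivative of the deficit angle with respect to the core field, at fixed flux, is nonnegative. Otherwise there is exactly one tachyon. The threshold contains no Lovelock coefficient, and for a Maxwell field it is $B_{+}^{2}=|\Lambda|$. For Gauss-Bonnet-Maxwell gravity we also find, in every dimension, the exact range of the coupling in which all branes up to this threshold satisfy the positivity assumption.
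\end{abstract}

\maketitle

\section{Introduction}

Magnetic branes are horizonless spacetimes in which a tube of magnetic flux surrounds a conical defect. They are relatives of cosmic strings \cite{Vilenkin} in the presence of a negative cosmological constant \cite{Dias}. When the deficit angle vanishes they become the magnetic AdS solitons, or AdS-Melvin spacetimes, which describe confining states in the AdS/CFT correspondence \cite{KT,AR}. Both interpretations are useful only if the brane survives small disturbances.

Higher curvature terms and nonlinear electrodynamics (NED) modify these solutions. Hendi, Panahiyan and Eslam Panah \cite{HPE} constructed them to first order in the Gauss-Bonnet (GB) coefficient $\alpha$ and in the coefficient $\beta$ of the quadratic Maxwell invariant. They found that the deficit angle depends on $\beta$ but not on $\alpha$, and suggested that its special values may signal phase transitions. Exact branes are known in GB gravity \cite{Dehghani}, in third order Lovelock gravity \cite{DBH,HEP} and in quasi-topological gravity \cite{Alizadeh}, and the higher curvature couplings again drop out of the deficit angle. These works concern the background geometry and leave its dynamical stability open.

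More is known in Einstein gravity. The soliton without flux is a local minimum of the energy \cite{HM}, and Brendle and Hung proved a global energy inequality for it \cite{BH}. With flux there are two branches, which meet at a maximal flux. Kastor and Traschen \cite{KT} gave arguments in favour of each branch and asked which one is stable. An energy bound is available at the supersymmetric value of the flux \cite{ACGGT}. Fatemiabhari, Nunez, Piai and Rucinski \cite{FNPR} computed the axisymmetric spectrum of the six dimensional Einstein-Maxwell soliton numerically, and saw a tachyon appear at the turning point (see \cite{PR} for a related supergravity model).

Here we determine mode stability analytically, for all angular momenta, in all dimensions, and at finite values of the Lovelock and NED couplings. The outcome extends the observation of \cite{HPE} from geometry to dynamics: the onset of instability is an extremum of the deficit angle at fixed flux, so it does not depend on any Lovelock coefficient.

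We borrow several ideas. The function $T$ below, and the role of $T'$, $T''$ and $2T'^{2}-TT''$, come from the work of Takahashi and Soda on Lovelock black holes \cite{TS,Takahashi}, which extends that of Kodama and Ishibashi \cite{KI}. Our use of a geodesic gauge anchored at infinity is modelled on the parallel curves of \cite{BH}. Comparing dynamical modes with variations of the static solution is the idea behind correlated stability \cite{GM,Reall,HW}.

The paper is organized as follows. The next section gives the exact static solutions and their deficit angle. We then derive the perturbation equations, state the stability criterion, and prove it sector by sector. After that we specialize to the GB and quadratic Maxwell corrections, and we finish with some remarks.

\section{Static solutions}

We put $n=d-2\geq2$ and choose units in which $\Lambda=-n(n+1)/2$. The metric of the brane is
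\begin{equation}
ds^{2}=\frac{d\rho^{2}}{f(\rho)}+f(\rho)d\phi^{2}+\rho^{2}\eta_{ij}dx^{i}dx^{j},  \label{metric}
\end{equation}
where $\phi$ has period $2\pi$ and $\eta_{ij}$ is the $n$-dimensional Minkowski metric. We call the $(\rho,\phi)$ surface the base. Its metric, connection and area form are $g_{ab}$, $\nabla_{a}$ and $\epsilon_{ab}$. The labels $1$ and $2$ denote orthonormal components along $\rho$ and $\phi$. A prime means $d/d\rho$. The field equations are
\begin{equation}
\partial_{\mu}\left(\sqrt{-g}\,\mathcal{L}_{\mathcal{F}}F^{\mu\nu}\right)=0,\qquad
E_{\mu\nu}\equiv\Lambda g_{\mu\nu}+\sum_{1\leq k<d/2}\alpha_{k}G^{(k)}_{\mu\nu}
=\frac{1}{2}g_{\mu\nu}\mathcal{L}-2\mathcal{L}_{\mathcal{F}}F_{\mu\lambda}F_{\nu}{}^{\lambda}.  \label{FE}
\end{equation}
Here $G^{(k)}_{\mu\nu}$ are the Lovelock tensors \cite{Lovelock}, $\alpha_{1}=1$ and $\alpha_{2}=\alpha$. The Lagrangian $\mathcal{L}=-\mathcal{F}+O(\mathcal{F}^{2})$ is a smooth function of $\mathcal{F}=F_{\mu\nu}F^{\mu\nu}$.

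For a magnetic field $F_{ab}=B\epsilon_{ab}$ with $B\geq0$, define
\begin{equation}
U(B)=-\frac{1}{2}\mathcal{L}(2B^{2}),\qquad D=\frac{dU}{dB},\qquad P=BD-U,
\end{equation}
so that $dP=B\,dD$. We also define $\psi=f/\rho^{2}$ and
\begin{equation}
W(\psi)=-1+\sum_{k}(-1)^{k-1}\frac{(n-1)!}{(n+1-2k)!}\alpha_{k}\psi^{k}=-1+\psi-\lambda\psi^{2}+\dots,
\qquad \lambda=(d-3)(d-4)\alpha .
\end{equation}
Equations (\ref{FE}) reduce to
\begin{equation}
\rho^{n}D=Q,\qquad \frac{n}{2}\left(\rho^{n+1}W\right)'=\rho^{n}P,  \label{bg}
\end{equation}
with $Q$ constant. The $ij$ equations follow by differentiation. The solution that closes off at $\rho=r_{+}$ is determined by
\begin{equation}
1+W(\psi)=\psi_{E}\equiv1-\left(\frac{r_{+}}{\rho}\right)^{n+1}+\frac{2}{n\rho^{n+1}}\int_{r_{+}}^{\rho}\rho^{n}P\,d\rho ,
\qquad \psi(r_{+})=0.  \label{sol}
\end{equation}
We call $\rho=r_{+}$ the tip and mark values there with a subscript $+$. Let
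\begin{equation}
T=\rho^{n-1}\frac{dW}{d\psi},\qquad \Delta=\frac{2T'^{2}}{T}-T'' .
\end{equation}

We call a brane \textit{admissible} if the following hold.
\begin{itemize}
\item[(i)] $U_{BB}>0$ for $0\leq B\leq B_{+}$.
\item[(ii)] The root $\psi$ of (\ref{sol}) continues to a finite limit at $\rho=\infty$, and $dW/d\psi>0$ throughout, including in this limit.
\item[(iii)] For all $\rho\geq r_{+}$ one has $T'>0$, $\Delta>0$ and, if $n\geq3$, $T''>0$.
\end{itemize}
Condition (ii) excludes branch singularities. The functions in (i) and (iii) are kinetic and gradient coefficients of the perturbations, as Eqs. (\ref{tensor}), (\ref{Vform}) and (\ref{Nform}) will show. In Einstein gravity $T=\rho^{n-1}$, and (ii) and (iii) are automatic. For an admissible brane $P\geq0$, and $f>0$ outside the tip. At infinity $\psi$ and $T/\rho^{n-1}$ approach positive constants with corrections $O(\rho^{-n-1})$.

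If $r$ is the proper distance from the tip, then $\sqrt{f}=\kappa r+O(r^{3})$ and $\rho=r_{+}+\kappa r^{2}/2+O(r^{4})$, where $\kappa=f'(r_{+})/2$. From (\ref{bg}), the deficit angle $\vartheta$ and the flux $\Phi=2\pi\int B\,d\rho$ are
\begin{equation}
\vartheta=2\pi(1-\kappa),\qquad \kappa=\frac{r_{+}}{n}\left(|\Lambda|+P_{+}\right),\qquad
\Phi=2\pi r_{+}J,\qquad J(D_{+})=\int_{1}^{\infty}B\big|_{D=D_{+}x^{-n}}\,dx .  \label{deficit}
\end{equation}
Eliminating $r_{+}$ gives
\begin{equation}
\frac{\Phi}{2\pi-\vartheta}=\frac{nJ}{|\Lambda|+P_{+}} .  \label{ratio}
\end{equation}
The derivative of the right hand side with respect to $B_{+}$ has the sign of
\begin{equation}
\mathcal{S}=\left(|\Lambda|+P_{+}\right)J_{D}-B_{+}J,\qquad J_{D}=\frac{dJ}{dD_{+}} .  \label{S}
\end{equation}
Thus $\mathcal{S}$ has the sign of $(\partial\Phi/\partial B_{+})_{\vartheta}$ and, for nonzero flux, of $(\partial\vartheta/\partial B_{+})_{\Phi}$. It contains no Lovelock coefficient.

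To compare with \cite{HPE}, take $\mathcal{L}=-\mathcal{F}+\beta\mathcal{F}^{2}$ and expand (\ref{sol}) to first order in $\alpha$ and $\beta$. This gives the metric function of that paper, whose charge parameter is $Q/4$, except for the sign of $Q^{2}$. For a real magnetic field the Maxwell term in $f$ is $-Q^{2}/[2n(n-1)\rho^{2n-2}]$, which is negative, as in \cite{KT,AR}. With this sign $\kappa$ never vanishes. The divergences reported in \cite{HPE}, where the deficit is measured by $2\pi(1-1/\kappa)$, therefore do not occur for admissible branes.

We shall need the functions
\begin{equation}
w=\rho^{n-2}\frac{D}{B}>0,\qquad \chi=\frac{1}{\rho^{n}U_{BB}}>0,\qquad
\Gamma=\frac{n}{2}T(\rho f'-2f),\qquad \Sigma=Tf'+2T'f ,
\end{equation}
with $w=2\rho^{n-2}$ when $B=0$. Equations (\ref{bg}) and their derivatives give
\begin{equation}
wB=\frac{Q}{\rho^{2}},\qquad B'=-\frac{nQ\chi}{\rho},\qquad \Gamma'=-nQB,\qquad
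\left(\frac{\Sigma}{\rho}\right)'=\frac{2(T'f)'}{\rho}-\frac{2QB}{\rho^{2}} .  \label{ids}
\end{equation}
At a zero of $\Sigma$ the last expression equals $-2f\Delta/\rho-2QB/\rho^{2}<0$. Since $\Sigma$ is positive at the tip and at large $\rho$, it follows that $\Sigma>0$ everywhere.

\section{Perturbation equations}

Consider perturbations of the metric and gauge field proportional to $e^{-i\omega t+i\mathbf{k}\cdot\mathbf{x}+im\phi}$, with $\mathbf{k}$ real and $m$ an integer. Let $s=\omega^{2}-\mathbf{k}^{2}$ be the eigenvalue of $\eta^{ij}\partial_{i}\partial_{j}$. A growing mode has $\mathrm{Im}\,\omega>0$, and hence $s\notin[0,\infty)$. We may therefore assume $s\neq0$. The decomposition into tensor, vector and scalar types with respect to $\eta_{ij}$ is then algebraic and complete.

We impose the following boundary conditions, in some gauge. All order estimates may be differentiated.

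At infinity we fix the boundary metric and the boundary value of the gauge potential, and hence the flux. The orthonormal components obey the usual falloff $\delta g=O(\rho^{-n-1})$, $\delta A=O(\rho^{-n})$.

At the tip we fix the cone angle. In the polar coordinates $(r,\kappa\phi)$ the base has the line element of a smooth disc, and the angular number is $\hat{m}=|m|/\kappa$. If $\vartheta\geq0$, then $\hat{m}=0$ or $\hat{m}\geq1$. For $\hat{m}=0,1$ we require smoothness on this disc. For $\hat{m}>1$ we require an orthonormal component with $j$ base indices to be $O(r^{\hat{m}-j})$. For a smooth tip, or an orbifold tip, every regular perturbation satisfies these conditions.

\medskip
\noindent\textbf{Theorem.} \textit{Consider an admissible magnetic brane with $\vartheta\geq0$.}
\begin{itemize}
\item[(a)] \textit{If $\mathcal{S}\geq0$, there is no mode with $s\notin[0,\infty)$, apart from pure gauge. In particular, no mode grows.}
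\item[(b)] \textit{If $\mathcal{S}<0$, there is exactly one such mode, up to normalization, gauge and the choice of momentum on its mass shell. It is an axisymmetric scalar with $s=s_{0}<0$, and it grows at the rate $(|s_{0}|-\mathbf{k}^{2})^{1/2}$ whenever $\mathbf{k}^{2}<|s_{0}|$.}
\end{itemize}
\textit{Within the axisymmetric sector, both statements also hold for $\vartheta<0$.}
\medskip

To prove this we first linearize $E^{\mu}{}_{\nu}$. The background curvature operator is diagonal. Its sectional curvatures are $-f''/2$, $-f'/(2\rho)$ and $-\psi$ for planes of type $ab$, $ai$ and $ij$. The Lovelock tensor is $-2^{-k-1}$ times a generalized Kronecker delta contracted with $k$ Riemann tensors. When it is varied, the $k-1$ unperturbed factors pair off their indices, leaving
\begin{equation}
\delta E^{\mu}{}_{\nu}=-\frac{1}{4}\sum c_{\mu\alpha\beta}\,\delta^{\mu\alpha\beta}_{\nu\gamma\delta}\,\delta R^{\gamma\delta}{}_{\alpha\beta},
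\qquad c_{\mu\alpha\beta}=\sum_{k}k\alpha_{k}L_{k-1}.
\end{equation}
Here $L_{p}$ is the sum of products of $p$ sectional curvatures over ordered $2p$-tuples of distinct directions other than $\mu,\alpha,\beta$. If the triple $\mu\alpha\beta$ contains two, one or no base directions, counting the tuples gives, respectively,
\begin{equation}
c_{0}=\frac{T}{\rho^{n-1}},\qquad c_{1}=\frac{T'}{(n-1)\rho^{n-2}},\qquad c_{2}=\frac{T''}{(n-1)(n-2)\rho^{n-3}} .
\end{equation}
The last case is absent for $n=2$. Hence
\begin{align}
\delta E^{a}{}_{b}&=c_{0}\left(\delta R^{ai}{}_{bi}-\delta^{a}_{b}\,\delta R^{ci}{}_{ci}\right)-\tfrac{1}{2}c_{1}\delta^{a}_{b}\,\delta R^{ij}{}_{ij},\nonumber\\
\delta E^{a}{}_{i}&=c_{0}\,\delta R^{ab}{}_{ib}+c_{1}\,\delta R^{aj}{}_{ij},  \label{lin}\\
\delta E^{i}{}_{j}&=c_{1}\left(\delta R^{ia}{}_{ja}-\delta^{i}_{j}\,\delta R^{ka}{}_{ka}\right)
+c_{2}\left(\delta R^{ik}{}_{jk}-\tfrac{1}{2}\delta^{i}_{j}\,\delta R^{kl}{}_{kl}\right)-\tfrac{1}{2}c_{0}\delta^{i}_{j}\,\delta R^{ab}{}_{ab}.\nonumber
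\end{align}

\textit{Tensor type.} These modes exist for $n\geq3$. Put $\delta g_{ij}=2\rho^{2}\Psi e_{ij}$ with $e_{ij}$ transverse and traceless. Then
\begin{equation*}
\delta R^{ia}{}_{ja}=-\left(\nabla^{2}\Psi+\frac{2f\Psi'}{\rho}\right)e^{i}{}_{j},\qquad
\delta R^{ik}{}_{jk}=-\left(\frac{(n-2)f\Psi'}{\rho}+\frac{s\Psi}{\rho^{2}}\right)e^{i}{}_{j}.
\end{equation*}
The mixed components of the stress tensor do not change, so
\begin{equation}
-\nabla^{a}\left(\rho^{2}T'\nabla_{a}\Psi\right)=s\,\frac{\rho T''}{n-2}\Psi .  \label{tensor}
\end{equation}

\textit{Vector type.} We use the gauge $\delta g_{ij}=0$ and put $\delta g_{ai}=\rho^{2}C_{a}V_{i}$, $\delta A_{i}=vV_{i}$, with $V_{i}$ transverse. Let $\Omega=\epsilon^{ab}\nabla_{a}C_{b}$. In the Kaluza-Klein frame,
\begin{equation*}
\delta R^{ab}{}_{ib}=\frac{1}{2\rho}\epsilon^{ab}\nabla_{b}(\rho^{3}\Omega)V_{i},\qquad
\delta R^{aj}{}_{ij}=\frac{1}{2}\left[(n-1)\rho\,\Omega\,\epsilon^{ab}\nabla_{b}\rho-sC^{a}\right]V_{i},
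\end{equation*}
and the $ai$ stress is $-D\epsilon^{ab}\nabla_{b}v\,V_{i}$. The gravitational and electromagnetic equations become
\begin{equation}
s\rho^{2}T'C^{a}=\epsilon^{ab}\nabla_{b}\left(\rho^{3}T\Omega+2Qv\right),\qquad
s\frac{w}{\rho^{2}}v=-\nabla^{a}(w\nabla_{a}v)+Q\Omega .  \label{vector}
\end{equation}
In this gauge $C_{1}=O(\rho^{-n-1})$, $C_{2}=O(\rho^{-n-2})$ and $v=O(\rho^{1-n})$.

\textit{Scalar type.} We fix the gauge completely by writing
\begin{equation}
\delta g_{ab}=h_{ab},\qquad \delta g_{ai}=0,\qquad \delta g_{ij}=2\rho\sigma\eta_{ij},\qquad \delta A_{b}=a_{b},\qquad \delta A_{i}=0 .  \label{gauge}
\end{equation}
Thus $\sigma$ is the variation of the warp factor $\rho$. We write $h=h^{a}{}_{a}$. By a \textit{base diffeomorphism} we mean the substitution
\begin{equation}
h_{ab}\to h_{ab}+2\nabla_{(a}\xi_{b)},\qquad \sigma\to\sigma+\xi^{a}\nabla_{a}\rho,\qquad a_{b}\to a_{b}+B\xi^{a}\epsilon_{ab}.  \label{diffeo}
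\end{equation}
For $s\neq0$ it is a change of variables and not a symmetry. Passing to (\ref{gauge}), like passing to the vector gauge above, preserves the conditions at the tip. At infinity it adds a $U(1)$ transformation with parameter $O(\rho^{1-n})$ and a base diffeomorphism with
\begin{equation}
\xi_{1}=O(\rho^{1-n}),\qquad \xi_{2}=O(\rho^{-n}).  \label{xifall}
\end{equation}

Let $K$ be the Gauss curvature of the base. The curvature variations are $\delta R^{ab}{}_{ab}=2\delta K$ and
\begin{align*}
\delta R^{ai}{}_{bj}&=-\delta\!\left(\frac{\nabla^{a}\nabla_{b}\rho}{\rho}\right)\delta^{i}_{j}-\frac{\partial^{i}\partial_{j}h^{a}{}_{b}}{2\rho^{2}},\\
\delta R^{ik}{}_{jk}&=-(n-1)\,\delta\!\left(\frac{|\nabla\rho|^{2}}{\rho^{2}}\right)\delta^{i}_{j}-\frac{\left[(n-2)\partial^{i}\partial_{j}+s\delta^{i}_{j}\right]\sigma}{\rho^{3}},\\
\delta R^{ab}{}_{ib}&=\frac{\rho}{2}\,\partial_{i}\nabla_{b}\frac{h^{ab}-g^{ab}h}{\rho},\qquad
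\delta R^{aj}{}_{ij}=-(n-1)\,\partial_{i}\left(\nabla^{a}\frac{\sigma}{\rho}-\frac{h^{ab}\nabla_{b}\rho}{2\rho}\right).
\end{align*}
We introduce three quantities that are invariant under (\ref{diffeo}):
\begin{equation}
Z=\delta\left(|\nabla\rho|^{2}-f(\rho)\right),\qquad
S_{ab}=\delta\left(\nabla_{a}\nabla_{b}\rho-\tfrac{1}{2}f'(\rho)g_{ab}\right),\qquad q=\delta(\rho^{n}D).
\end{equation}
They satisfy
\begin{equation}
\nabla_{a}Z=2S_{ab}\nabla^{b}\rho,\qquad \chi q=\epsilon^{ab}\nabla_{a}a_{b}-\tfrac{1}{2}Bh-B'\sigma .  \label{Zq}
\end{equation}
We also define
\begin{align}
\mathcal{E}_{ab}&=-nT\left(S_{ab}-g_{ab}S^{c}{}_{c}\right)+\left(\frac{n}{2}T'Z-Bq\right)g_{ab},\\
\Pi_{ab}&=\frac{T}{2\rho}\left(h_{ab}-g_{ab}h\right)-\frac{T'}{\rho}\sigma g_{ab},\qquad \mathcal{C}=T'h+2T''\sigma .
\end{align}
Substitution in (\ref{lin}) gives the $ab$, $ai$ and traceless $ij$ equations. Together with the electromagnetic equation they read
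\begin{align}
\mathcal{E}_{ab}&=s\Pi_{ab},  \label{ab}\\
\nabla^{b}\Pi_{ab}+\frac{\mathcal{C}}{2\rho}\nabla_{a}\rho&=wB\epsilon_{ab}a^{b},  \label{ai}\\
\mathcal{C}&=0,  \label{ij}\\
s\,w\,a^{a}&=\epsilon^{ab}\nabla_{b}q .  \label{em}
\end{align}
The $i$ component of the electromagnetic equation is the divergence of (\ref{em}). What remains of the $ij$ equation is
\begin{equation}
T\,\delta K-\rho T'\,\delta\!\left(\frac{\nabla^{2}\rho}{\rho}\right)-\frac{\rho^{2}T''}{2}\,\delta\!\left(\frac{|\nabla\rho|^{2}}{\rho^{2}}\right)=\frac{Q}{\rho}\,\delta B .  \label{ham}
\end{equation}
This is the variation of a scalar equation on the base, so it is invariant under (\ref{diffeo}).

\section{Stability of the solutions}

From now on the factor depending on $x^{i}$ is removed, and a bar conjugates the amplitudes on the base. All integrals are over $r_{+}<\rho<\infty$ with measure $d\rho$, which is the area measure per unit $\phi$.

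\subsection{Tensor and vector modes}

Multiplying (\ref{tensor}) by $\bar{\Psi}$ and integrating shows that $s>0$ for tensor modes.

For vector modes put $\xi_{a}=\rho^{2}C_{a}$. Multiply the two equations (\ref{vector}) by $\bar{C}_{a}/2$ and $\bar{v}$, integrate, and complete the square using $wB=Q/\rho^{2}$:
\begin{equation}
s\int\left(\frac{\rho^{2}T'}{2}|C|^{2}+\frac{w}{\rho^{2}}|v|^{2}\right)
=\int w\left|\epsilon^{ab}\nabla_{b}v+B\xi^{a}\right|^{2}+I,\qquad
I=\int\left(\frac{\rho^{3}T}{2}|\Omega|^{2}-\frac{QB}{\rho^{2}}|\xi|^{2}\right).  \label{vecid}
\end{equation}
We must show that $I\geq0$. It suffices to treat real $\xi$, with an average over $\phi$ understood. Write $\theta=\nabla_{a}\xi^{a}$, $\varpi=\epsilon^{ab}\nabla_{a}\xi_{b}$ and $\sigma=\sqrt{f}\xi_{1}$. Then $\rho^{2}\Omega=\varpi-2\sqrt{f}\xi_{2}/\rho$. For any functions $\mathcal{A}(\rho)$ and $\mathcal{B}(\rho)$, integration by parts and the Ricci identity give
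\begin{align*}
\int\tfrac{1}{2}\mathcal{A}\varpi^{2}&=\int\left[\mathcal{A}\left(|\nabla_{(a}\xi_{b)}|^{2}-\theta^{2}\right)-\tfrac{1}{2}(\mathcal{A}f')'|\xi|^{2}-\mathcal{A}''\sigma^{2}-2\mathcal{A}'\sigma\theta\right],\\
\int\mathcal{B}\sqrt{f}\,\xi_{2}\varpi&=\int\left[\tfrac{1}{2}\mathcal{B}'f\left(\xi_{1}^{2}-\xi_{2}^{2}\right)+\mathcal{B}\sigma\theta\right].
\end{align*}
The boundary terms here and in (\ref{vecid}) are $O(\rho^{1-n})$ at infinity. At the tip they vanish by smoothness, or are $O(r^{2\hat{m}-2})$ when $\hat{m}>1$.

Take $\mathcal{A}=T/\rho$ and $\mathcal{B}=-2T/\rho^{2}$. The coefficient of $|\xi|^{2}$ arising from $\rho^{3}T\Omega^{2}/2$ is then $-\Gamma'/(n\rho^{2})=QB/\rho^{2}$, which cancels the negative term in $I$. This leaves
\begin{equation}
I=\int\frac{1}{\rho}\left[T\left(|\nabla_{(a}\xi_{b)}|^{2}-\theta^{2}\right)-2T'\sigma\theta-T''\sigma^{2}\right].
\end{equation}
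The divergence of the first equation (\ref{vector}) says that $T'\theta+T''\sigma=0$. Denoting the symmetric traceless part by angular brackets, we obtain
\begin{equation}
I=\int\frac{T}{\rho}\left(|\nabla_{\langle a}\xi_{b\rangle}|^{2}+\frac{T''\Delta}{2T'^{2}}\sigma^{2}\right)\geq0 .
\end{equation}
Hence $s\geq0$ for all vector modes, whatever the sign of $\mathcal{S}$.

\subsection{An identity for scalar modes}

By (\ref{ij}),
\begin{equation}
\mathcal{K}\equiv\tfrac{1}{2}\Pi^{ab}\bar{h}_{ab}+w|a|^{2}
=\frac{T}{4\rho}|h_{\langle ab\rangle}|^{2}+\frac{TT''\Delta}{2\rho T'^{2}}|\sigma|^{2}+w|a|^{2}.  \label{K}
\end{equation}
Its integral is finite, and it is positive for a nonzero mode. This is also true for $n=2$, where $T''=0$. In that case $\mathcal{K}=0$ gives $h_{ab}=a_{b}=0$, and (\ref{ai}) makes $\sigma/\rho$ a constant, which must vanish.

Let $Y_{ab}=\mathcal{E}_{ab}+Bq\,g_{ab}$ and $\mu=nTZ/2$. Equation (\ref{Zq}) gives the first relation below, and (\ref{ab})--(\ref{em}) give the second:
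\begin{equation}
Y_{22}=\mu',\qquad \nabla^{b}Y_{ab}=q\nabla_{a}B .  \label{Y}
\end{equation}
Contracting (\ref{ab}) and (\ref{em}) with $\bar{h}_{ab}/2$ and $\bar{a}_{a}$, and using (\ref{Zq}), we find
\begin{equation}
s\mathcal{K}=\tfrac{1}{2}Y^{ab}\bar{h}_{ab}+q\left(\chi\bar{q}+B'\bar{\sigma}\right)-\left(\sqrt{f}\,q\,\bar{a}_{2}\right)' .  \label{sK}
\end{equation}

We now remove $h_{11}$ and $h_{12}$ by a base diffeomorphism that vanishes at infinity. Define $\xi_{a}$ by
\begin{equation}
\partial_{r}\xi_{1}=\tfrac{1}{2}h_{11},\qquad
\partial_{r}\frac{\xi_{2}}{\sqrt{f}}=\frac{h_{12}}{\sqrt{f}}-\frac{im\xi_{1}}{f},  \label{xi}
\end{equation}
integrating inwards from infinity, and put
\begin{equation}
N=\tfrac{1}{2}h_{22}-\frac{im\xi_{2}+\frac{1}{2}f'\xi_{1}}{\sqrt{f}},\qquad
\rho\zeta=\sigma-\sqrt{f}\,\xi_{1},\qquad b=\chi(q-nQ\zeta).  \label{geo}
\end{equation}
These variables describe the base metric $dr^{2}+fe^{2N}d\phi^{2}$, the warp factor $\rho e^{\zeta}$ and the field $B+b$. At infinity $\xi_{a}$ obeys (\ref{xifall}), and $N,\zeta=O(\rho^{-n-1})$. In general $\xi_{1}$ has a nonzero limit $\xi_{0}$ at the tip.

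In these variables (\ref{ham}) becomes
\begin{equation}
\frac{\rho}{\sqrt{f}}\left(Tf^{3/2}N'\right)'+\nabla^{a}\left(\rho^{2}T'\nabla_{a}\zeta\right)+Qb=0,  \label{ham2}
\end{equation}
and $\mu=\mu[\zeta]$, where
\begin{equation}
\mu[\eta]=nTf^{3/2}\left(\frac{\rho\eta}{\sqrt{f}}\right)'=n\rho Tf\eta'-\Gamma\eta .
\end{equation}
Multiplying (\ref{ham2}) by $n\eta$, for any $\eta\propto e^{-im\phi}$, gives
\begin{equation}
N'\mu[\eta]=\left(n\rho TfN'\eta+n\rho^{2}T'f\zeta'\eta\right)'-n\rho^{2}T'\,\nabla\zeta\cdot\nabla\eta+nQb\eta .  \label{test}
\end{equation}
By (\ref{Y}), the right hand side of (\ref{sK}) is $\mu'\bar{N}+q\bar{b}$ plus a derivative. We write $\mu'\bar{N}=(\mu\bar{N})'-\mu\bar{N}'$ and use the conjugate of (\ref{test}) with $\eta=\bar{\zeta}$. The result is
\begin{align}
s\mathcal{K}&=n\rho^{2}T'|\nabla\zeta|^{2}+\frac{|b|^{2}}{\chi}+\mathcal{J}',\\
\mathcal{J}&=\mu\bar{N}-n\rho Tf\zeta\bar{N}'-n\rho^{2}T'f\zeta\bar{\zeta}'+\sqrt{f}\left(Y_{1b}\bar{\xi}^{b}-q\bar{a}_{2}\right).
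\end{align}
At infinity $\mu,q=O(1)$ and $Y_{ab}=O(\rho^{-1})$, so $\mathcal{J}\to0$. At the tip we integrate (\ref{xi}) in three cases.
\begin{itemize}
\item For $\hat{m}=0$, smoothness gives $h_{11}-h_{22}=O(r^{2})$ and $\sigma=\sigma_{+}+O(r^{2})$. Hence
\begin{equation}
N=-\frac{\xi_{0}}{r}+O(r),\qquad \rho\zeta=\sigma_{+}-\kappa\xi_{0}r+O(r^{2}),\qquad \mu=-n\kappa T_{+}\sigma_{+}+O(r^{2}).  \label{tip0}
\end{equation}
The poles in the first two terms of $\mathcal{J}$ cancel, leaving $nT_{+}\kappa^{2}|\xi_{0}|^{2}$.
\item For $\hat{m}=1$, one has $h_{ab},\sigma=O(r)$ and $\xi_{2}=im\xi_{0}/\kappa+O(r)$. Then $N=O(1)$ and $\zeta,\mu=O(r)$, so the first two terms tend to zero.
\item For $\hat{m}>1$, choose $0<\varepsilon<\min(1,\hat{m}-1)$. Then $\xi_{1}=\xi_{0}+O(r^{\varepsilon})$ and $\xi_{2}=im\xi_{0}/\kappa+O(r^{\varepsilon})$, so
\begin{equation*}
N=\frac{(\hat{m}^{2}-1)\xi_{0}}{r}+O(r^{\varepsilon-1}),\qquad \rho\zeta=-\kappa\xi_{0}r+O(r^{1+\varepsilon}),\qquad \mu=O(r^{1+\varepsilon}).
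\end{equation*}
The first term tends to zero and the second to $-nT_{+}\kappa^{2}(\hat{m}^{2}-1)|\xi_{0}|^{2}$.
\end{itemize}
The other terms of $\mathcal{J}$ tend to zero, since $\partial_{r}\zeta$, $Y_{ab}$ and $q$ are bounded in the first two cases and $O(r^{\varepsilon-1})$ in the third. Using $T_{+}=r_{+}^{n-1}$, all three cases give
\begin{equation}
s\int\mathcal{K}=\int\left(n\rho^{2}T'|\nabla\zeta|^{2}+\frac{|b|^{2}}{\chi}\right)+nr_{+}^{n-1}\left(m^{2}-\kappa^{2}\right)|\xi_{0}|^{2}.  \label{main}
\end{equation}
So $s$ is real. A nonnegative deficit angle means $\kappa\leq1$, and then $s\geq0$ for every $m\neq0$.

\subsection{Axisymmetric scalar modes}

For $m=0$, regard the right hand side of (\ref{main}) as a Hermitian form $\mathcal{Q}(X,X)$ on triples $X=(\zeta,b,\xi_{0})$. It is nonnegative when $\xi_{0}=0$.

The derivation of (\ref{main}) applies equally to a pair of modes, and gives $s_{1}\int\mathcal{K}(X_{1},X_{2})=\mathcal{Q}(X_{1},X_{2})$. Two independent modes with negative $s$ could therefore be chosen orthogonal for both forms. Then $\mathcal{Q}$ would be negative on all their nonzero combinations, one of which has $\xi_{0}=0$. This is impossible, so there is at most one tachyon.

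Next consider an infinitesimal change $(\delta r_{+},\delta Q)$ of the static solution. It has $h_{22}=-h_{11}=\delta f/f$ and $\sigma=0$, and it solves (\ref{ham}) outside the tip. Call its variables (\ref{geo}) $(N_{*},\zeta_{*},b_{*})$. From (\ref{bg}) and (\ref{xi}),
\begin{equation}
\mu[\zeta_{*}]=\frac{n}{2}T\delta f,\qquad \mu[\zeta_{*}]'=B\,\delta Q,\qquad N_{*}=(\rho\zeta_{*})',\qquad b_{*}=\chi(\delta Q-nQ\zeta_{*}).  \label{star}
\end{equation}
The quantity $\rho\zeta_{*}$ is the variation of $\rho=r_{+}+\kappa(r-r_{\mathrm{tip}})^{2}/2+\dots$ at fixed $r$. Denoting the shift of $r_{\mathrm{tip}}$ by $\xi_{*}$, we have
\begin{equation}
\rho\zeta_{*}=\delta r_{+}-\kappa\xi_{*}r+\tfrac{1}{2}\delta\kappa\,r^{2}+O(r^{3}),\qquad
N_{*}=-\frac{\xi_{*}}{r}+\frac{\delta\kappa}{\kappa}+O(r),
\end{equation}
and $\mu[\zeta_{*}]=-n\kappa T_{+}\delta r_{+}+O(r^{2})$. Put $X_{*}=(\zeta_{*},b_{*},\xi_{*})$.

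Let $X$ be either a mode or such a static variation, with $N=-\xi_{0}/r+N_{0}+O(r)$. Integrate (\ref{test}) with $\eta=\zeta_{*}$, move the derivative from $N$ to $\mu[\zeta_{*}]$, and use (\ref{star}). The poles at the tip cancel as before, and
\begin{equation}
\mathcal{Q}(X,X_{*})=\delta Q\int(b+BN)-n\kappa r_{+}^{n-1}N_{0}\,\delta r_{+}.  \label{pair}
\end{equation}
For a mode, $N_{0}=0$ by (\ref{tip0}), and $b+BN=\epsilon^{ab}\nabla_{a}a_{b}-\nabla_{a}(B\xi^{a})$ integrates to zero. Thus every mode is $\mathcal{Q}$-orthogonal to every static variation.

For $X=X_{*}$ we have $b_{*}+BN_{*}=\chi\,\delta Q+(B\rho\zeta_{*})'$, whose integral is $\delta\Phi/2\pi$. Therefore
\begin{equation}
2\pi\,\mathcal{Q}(X_{*},X_{*})=\delta Q\,\delta\Phi+\delta(r_{+}^{n})\,\delta\vartheta .  \label{hess}
\end{equation}
The Lovelock coefficients have dropped out at this step. Put $\tau=\delta r_{+}/r_{+}$, and use (\ref{deficit}) together with $nD_{+}J_{D}=B_{+}+J$, which follows from the definition of $J$ by partial integration. Then
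\begin{equation}
\mathcal{Q}(X_{*},X_{*})=r_{+}^{n+1}\left[J_{D}\,(\delta D_{+})^{2}+2J\,\tau\,\delta D_{+}+\left(nD_{+}J-|\Lambda|-P_{+}\right)\tau^{2}\right].
\end{equation}
The determinant of the form in brackets is $-\mathcal{S}$.

If $\mathcal{S}\geq0$, some nonzero static variation therefore has $\mathcal{Q}(X_{*},X_{*})\leq0$. The integral part of $\mathcal{Q}(X_{*},X_{*})$ is strictly positive, because by (\ref{star}) $\zeta_{*}=b_{*}=0$ would force $\delta Q=\delta f=0$. Hence $\xi_{*}\neq0$. For any mode $X$, the triple $X-cX_{*}$ with $c=\xi_{0}/\xi_{*}$ has vanishing last entry. By orthogonality,
\begin{equation}
0\leq\mathcal{Q}(X-cX_{*},X-cX_{*})=\mathcal{Q}(X,X)+|c|^{2}\mathcal{Q}(X_{*},X_{*})\leq\mathcal{Q}(X,X).
\end{equation}
So $s\geq0$, and part (a) of the theorem is proved.

\subsection{Existence of the tachyon}

It remains to construct a mode with $s<0$ when $\mathcal{S}<0$. We reduce the equations to a self-adjoint problem, show that its lowest eigenvalue is negative, and then recover a solution of the full system.

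Take real axisymmetric fields with $h_{11}=2H_{1}$, $h_{22}=2H_{2}$, $\sigma=\rho z$, $a_{\phi}=A$ and $h_{12}=a_{1}=0$. With $y=z'-H_{1}/\rho$ and $\delta B=A'-B(H_{1}+H_{2})$, one has $q=\delta B/\chi+nQz$ and
\begin{equation}
\mathcal{E}_{11}=nT\left(fH_{2}'-\tfrac{1}{2}f'H_{1}\right)+\frac{n}{2}\rho\Sigma y-\frac{B\,\delta B}{\chi},\qquad
\mathcal{E}_{22}=(n\rho Tfy)'-\Gamma z'-\frac{B\,\delta B}{\chi}.  \label{E12}
\end{equation}
Equation (\ref{ai}) becomes
\begin{equation}
\mathcal{M}\equiv f\Pi_{11}'+\tfrac{1}{2}f'(\Pi_{11}-\Pi_{22})+\frac{f\mathcal{C}}{2\rho}-\frac{QA}{\rho^{2}}=0 .  \label{M}
\end{equation}
A base diffeomorphism $\xi_{a}=u(\rho)\nabla_{a}\rho$ changes $\sigma$, $A$, $H_{1}-H_{2}$, $\Pi_{11}$ and $\mathcal{C}$ by $fu$, $fBu$, $fu'$, $-\Sigma u/(2\rho)$ and $2(T'fu)'$, respectively. By the last identity in (\ref{ids}), it leaves $\mathcal{M}$ unchanged. In the variables (\ref{geo}), where $A'=b+BN$,
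\begin{equation*}
-\rho^{2}\mathcal{M}=\rho TfN'+\frac{\Gamma N}{n}+\rho^{2}T'f\zeta'+QA .
\end{equation*}
The derivative of this expression is the left hand side of (\ref{ham2}). So (\ref{ham}) is equivalent to $(\rho^{2}\mathcal{M})'=0$. When it holds, (\ref{E12}) and (\ref{ids}) give the Bianchi identity
\begin{equation}
f\mathcal{E}_{11}'+\tfrac{1}{2}f'(\mathcal{E}_{11}-\mathcal{E}_{22})+fBq'=0 .  \label{bianchi}
\end{equation}

\textit{The reduced problem.} Since $\Sigma>0$, we can use $u$ to set $\Pi_{11}=0$. This is the Lovelock analogue of a standard choice of variables in holography \cite{BHM,FNPR}. The conditions $\Pi_{11}=\mathcal{M}=0$ are solved by
\begin{equation}
H_{2}=-\frac{\rho T'}{T}z,\qquad H_{1}=H_{2}+\frac{2}{\Sigma}\left(\rho f\Delta z+\frac{QA}{\rho}\right),  \label{H12}
\end{equation}
with $z$ and $A$ free. On such fields (\ref{ham}) holds. The second variation of the action for $x^{i}$-independent fields is then proportional to $\int(\mathcal{E}_{11}H_{1}+\mathcal{E}_{22}H_{2}+qA')$. After the term $(n\rho Tfy)'H_{2}$ is integrated by parts, this integral takes the form
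\begin{equation}
\mathcal{V}=\int\left[n\rho^{2}T'fz'^{2}+\frac{A'^{2}}{\chi}+(\gamma_{1}z+\gamma_{2}A)z'+(\gamma_{3}z+\gamma_{4}A)A'+\gamma_{5}z^{2}+\gamma_{6}zA+\gamma_{7}A^{2}\right],  \label{Vform}
\end{equation}
with coefficients $\gamma_{p}$ that are smooth on $[r_{+},\infty)$.

We need two properties of these coefficients. First, $\gamma_{1}(r_{+})=0$, because the only term containing $z'$ without an explicit factor $f$ is $\frac{n}{2}\rho Tf'(H_{1}-H_{2})z'$. Second, $\gamma_{1},\dots,\gamma_{4}=O(1)$ and $\gamma_{5},\gamma_{6},\gamma_{7}=O(\rho^{-n})$ at infinity. This follows because $\rho T'/T=n-1+O(\rho^{-n-1})$, while the coefficients of both $z$ and $A$ in $H_{1}$ are $O(\rho^{-n-1})$.

Define
\begin{equation}
\mathcal{N}=\int\left(\rho\Delta z^{2}+\frac{wA^{2}}{f}\right),  \label{Nform}
\end{equation}
and let $\mathcal{V}_{0}$ be the integral of the first two terms in (\ref{Vform}). We complete the smooth, compactly supported pairs $(z,A\,d\phi)$ in the squared norm $\mathcal{V}_{0}+\mathcal{N}$; the support may contain the tip. The two properties above and the Cauchy-Schwarz inequality give $|\mathcal{V}-\mathcal{V}_{0}|\leq\frac{1}{2}\mathcal{V}_{0}+\mathrm{const}\cdot\mathcal{N}$. At large $\rho$ the same inequality gives
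\begin{equation*}
z^{2}\leq\mathrm{const}\cdot\rho^{-n-1}\mathcal{V}_{0},\qquad A^{2}\leq\mathrm{const}\cdot\rho^{1-n}\mathcal{V}_{0}.
\end{equation*}
The part of $\mathcal{N}$ beyond $\rho=R$ is therefore $O(R^{-2})\mathcal{V}_{0}$. Together with Rellich's theorem on bounded discs, this shows that bounded sets are precompact with respect to $\mathcal{N}$. Hence $\mathcal{V}/\mathcal{N}$ attains its minimum $s_{0}$.

The second variation is symmetric, so by (\ref{H12}) the minimizer obeys
\begin{equation}
-\frac{\rho T'}{T}(\mathcal{E}_{11}+\mathcal{E}_{22})+\frac{2\rho f\Delta}{\Sigma}\mathcal{E}_{11}=s_{0}\rho\Delta z,\qquad
-q'+\frac{2Q}{\rho\Sigma}\mathcal{E}_{11}=s_{0}\frac{wA}{f}.  \label{EL}
\end{equation}
On the disc this is an elliptic system with smooth coefficients for the function $z$ and the coclosed form $A\,d\phi$. The minimizer is thus smooth, including at the tip. At infinity, the Euler-Lagrange equations of (\ref{Vform}) show that $2n\rho^{2}T'fz'+\gamma_{1}z+\gamma_{2}A$ and $2A'/\chi+\gamma_{3}z+\gamma_{4}A$ have integrable derivatives. So they are bounded, which gives $z=O(\rho^{-n-1})$ and $A=O(\rho^{1-n})$. The equations give the corresponding bounds on higher derivatives.

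\textit{The sign of $s_{0}$.} We use Jacobi's conjugate point argument. Two $x^{i}$-independent solutions of the linearized field equations are smooth at the tip. The first is a rescaling of $x^{i}$, with $\sigma=\rho$ and $H_{1}=H_{2}=A=0$. The second is the variation $\delta Q=1$, $\delta r_{+}=0$, combined with the rescaling of $\phi$ that restores the cone angle:
\begin{equation}
\hat{\sigma}=0,\qquad \hat{H}_{1}=-\frac{\delta f}{2f},\qquad \hat{H}_{2}=\frac{\delta f}{2f}-\frac{\delta\kappa}{\kappa},\qquad
\hat{A}=\int_{r_{+}}^{\rho}\left(\chi-\frac{\delta\kappa}{\kappa}B\right)d\rho .
\end{equation}
Both have $\mathcal{E}_{ab}=q'=0$. They also have $\mathcal{M}=0$, since $\rho^{2}\mathcal{M}$ is constant and vanishes at the tip. After transformation to $\Pi_{11}=0$ they give two solutions $(z_{I},A_{I})$ and $(z_{II},A_{II})$ of (\ref{EL}) with $s_{0}$ replaced by zero, and
\begin{equation}
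z_{I}A_{II}-z_{II}A_{I}=\frac{T}{\Sigma}\left(f'\hat{A}-2fB\hat{H}_{2}\right).  \label{det}
\end{equation}
Near the tip the bracket is $2\kappa\chi_{+}(\rho-r_{+})+O((\rho-r_{+})^{2})$, which is positive. At large $\rho$ it has the sign of
\begin{equation}
\hat{A}(\infty)=\frac{r_{+}^{1-n}\,\mathcal{S}}{|\Lambda|+P_{+}}<0 .
\end{equation}
So (\ref{det}) vanishes at some $\rho_{c}>r_{+}$, and a nonzero combination of the two solutions has $z=A=0$ there. Continue it by zero for $\rho>\rho_{c}$. Integration by parts gives $\mathcal{V}=0$ for this trial field. It cannot be a minimizer, since a solution of (\ref{EL}) that vanishes on an interval vanishes identically. Therefore $s_{0}<0$.

\textit{The full solution.} Apply to the minimizer the base diffeomorphism with $u=-2\rho\,\mathcal{E}_{11}/(s_{0}\Sigma)$, which is smooth at the tip. The new fields satisfy $\mathcal{E}_{11}=s_{0}\Pi_{11}$, and they still satisfy (\ref{M}) and (\ref{ham}). The second equation (\ref{EL}) becomes (\ref{em}). With $\mathcal{R}=\mathcal{E}_{22}-s_{0}\Pi_{22}$, the first becomes
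\begin{equation*}
s_{0}\,\mathcal{C}=\frac{2\rho T'}{T}\mathcal{R}.
\end{equation*}
Subtracting $s_{0}\mathcal{M}=0$ from (\ref{bianchi}) gives $f'\mathcal{R}+s_{0}f\mathcal{C}/\rho=0$. Together these imply $\Sigma\mathcal{R}=0$, so $\mathcal{R}=\mathcal{C}=0$. All the linearized field equations now hold. The new fields are nonzero, since otherwise $u=0$ and $z=A=0$. As the gauge (\ref{gauge}) is complete, they are not pure gauge.

Finally, $\xi_{1}=\sqrt{f}u=O(\rho^{1-n})$ at infinity. Subtract the spacetime diffeomorphism with components $\xi^{a}$ and $\xi^{i}=\partial^{i}\int_{\rho}^{\infty}u\rho^{-2}d\rho$. It keeps $\delta g_{ai}=0$ and leaves $\delta g=O(\rho^{-n-1})$, $\delta A=O(\rho^{-n})$, as required. This proves part (b). The condition $\kappa\leq1$ was used only for $m\neq0$, so the proof of the theorem is complete.

\section{Gauss-Bonnet and quadratic Maxwell corrections}

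For the Maxwell field $P=B^{2}$, $D=2B$ and $J=B_{+}/(n-1)$. Hence
\begin{equation}
\mathcal{S}=\frac{|\Lambda|-B_{+}^{2}}{2(n-1)},\qquad
\Phi\leq\Phi_{\max}=\frac{n\,(2\pi-\vartheta)}{2(n-1)\sqrt{|\Lambda|}} .
\end{equation}
For $0<\Phi<\Phi_{\max}$, Eq. (\ref{ratio}) has two roots $B_{+}$. Under the hypotheses of the theorem, the brane with the weaker core field is mode stable and the other has one tachyon. For $d=4$ this answers the question of \cite{KT} at the level of modes. For Einstein gravity in $d=6$ it proves the threshold seen numerically in \cite{FNPR}, and shows that no nonaxisymmetric mode becomes unstable.

For the Lagrangian of \cite{HPE} one has $U=B^{2}-2\beta B^{4}$, and condition (i) is $12\beta B_{+}^{2}<1$. With $B_{0}=D_{+}/2$, to first order in $\beta$,
\begin{equation*}
B_{+}=B_{0}+4\beta B_{0}^{3},\qquad P_{+}=B_{0}^{2}+2\beta B_{0}^{4},\qquad J=\frac{B_{0}}{n-1}+\frac{4\beta B_{0}^{3}}{3n-1}.
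\end{equation*}
Solving $\mathcal{S}=0$, we find that the Maxwell threshold moves to
\begin{equation}
B_{+}^{2}=|\Lambda|\left[1+\frac{22d-62}{3d-7}\,\beta|\Lambda|+O(\beta^{2})\right],
\end{equation}
with no correction from $\alpha$ at any order.

The GB coefficient matters only through admissibility, which we now make explicit. For $n\geq3$,
\begin{equation}
f=\frac{\rho^{2}}{2\lambda}\left(1-\sqrt{1-4\lambda\psi_{E}}\right),\qquad T=\rho^{n-1}\sqrt{1-4\lambda\psi_{E}} .
\end{equation}
Let a dot denote $\rho\,d/d\rho$, and set $e=2\lambda\dot{\psi}_{E}/(1-4\lambda\psi_{E})$ and $j=4\lambda DB/(1-4\lambda\psi_{E})$. Then (\ref{bg}) gives $\dot{e}=-(n+1)e-j+2e^{2}$, and
\begin{align}
\frac{\rho T'}{T}&=n-1-e,\nonumber\\
F_{1}\equiv\frac{\rho^{2}T''}{T}&=(n-1)(n-2)-(n-4)e-e^{2}+j,\\
F_{2}\equiv\frac{\rho^{2}\Delta}{T}&=n(n-1)-3ne+3e^{2}-j .\nonumber
\end{align}
At fixed $r_{+}$ and $Q$, both $e$ and $j$ are $O(\lambda)$ uniformly in $\rho$. Any brane satisfying (i) is therefore admissible for small enough $|\alpha|$, which covers the regime of \cite{HPE}.

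For the Maxwell field there is a sharp statement. \textit{All GB-Maxwell branes with $B_{+}^{2}\leq|\Lambda|$ are admissible if and only if}
\begin{equation}
-\frac{\sqrt{n^{2}-3n+6}-2}{4(n+1)}<\lambda<\frac{2n-\sqrt{n^{2}+3n}}{12(n+1)} .  \label{range}
\end{equation}
In five dimensions this reads $-(\sqrt{6}-2)/16<\lambda<(2-\sqrt{2})/16$.

To prove it, put $\nu=B_{+}^{2}/|\Lambda|\in[0,1]$ and $e_{0}=4(n+1)\lambda$. At the tip $e=e_{0}(1+\nu)/2$ and $j=ne_{0}\nu$, and along the brane $\dot{j}=2(e-n)j$. For $\nu=1$ the conditions (iii) at the tip are
\begin{equation}
e_{0}<n-1,\qquad (n-1)(n-2)+4e_{0}-e_{0}^{2}>0,\qquad n(n-1)-4ne_{0}+3e_{0}^{2}>0 .  \label{three}
\end{equation}
They are equivalent to (\ref{range}), which is therefore necessary. For sufficiency, the case $\lambda=0$ is immediate, and we treat the two signs separately.

Let $\lambda>0$, so that $0<e_{0}<n/3$. The rectangle $|e|\leq e_{0}$, $0\leq j\leq ne_{0}$ contains the tip values. It is invariant under the outward flow, because $\dot{e}<0$ at $e=e_{0}$, $\dot{e}>0$ at $e=-e_{0}$, and $j$ decreases without changing sign. Since $e$ stays bounded, $1-4\lambda\psi_{E}$ cannot vanish at finite $\rho$, and its limit is $1-4\lambda>0$. In the rectangle $T'>0$. The function $F_{2}$ is smallest at the corner $(e_{0},ne_{0})$, where it is positive by (\ref{three}). Finally $F_{1}-j$ is strictly concave in $e$ and nonnegative at $e=\pm n/3$, so $F_{1}>0$.

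Let $\lambda<0$, so that $2-n<e_{0}<0$, $1-4\lambda\psi_{E}\geq1$ and $j\leq0$. Since $\dot{e}>0$ at $e=e_{0}$, we have $e\geq e_{0}$. Explicitly,
\begin{equation*}
\psi_{E}=1-(1-c)\left(\frac{r_{+}}{\rho}\right)^{n+1}-c\left(\frac{r_{+}}{\rho}\right)^{2n},\qquad c=\frac{n+1}{n-1}\nu .
\end{equation*}
This gives $-\dot{\psi}_{E}\leq2(n+1)/(n-1)$, and hence $e\leq|e_{0}|/(n-1)<1$. It follows that $T'>0$ and $F_{2}>(n-1)(n-3)\geq0$. The tip value of $F_{1}$ decreases with $\nu$, so it is positive by (\ref{three}). At a zero of $F_{1}$, eliminating $j$ gives
\begin{equation*}
\dot{F}_{1}=(n+4)(n-1)(n-2)-(4n^{2}-9n-4)e+(3n-10)e^{2}.
\end{equation*}
For $n=3$ this is $14-5e-e^{2}$ with $|e|<1$. For $n\geq4$ it exceeds $n^{3}-3n^{2}-n+12$. In both cases it is positive, so $F_{1}$ cannot reach zero from above. This completes the proof of (\ref{range}).

\section{Closing Remarks}

We have obtained a necessary and sufficient condition for the mode stability of admissible magnetic branes in Lovelock gravity with nonlinear electrodynamics. When the deficit angle is nonnegative, tensor modes, vector modes and nonaxisymmetric scalar modes never grow. A single axisymmetric scalar mode is tachyonic precisely when the deficit angle at fixed flux has negative derivative with respect to the core field. The Lovelock coefficients enter the metric and the perturbation equations, but they cancel in (\ref{hess}), so they cannot move the threshold. The nonlinearity of the electrodynamics does move it.

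The result concerns linear modes, and does not address nonlinear evolution or tunnelling. We treated the tip as a boundary condition with a fixed cone angle, so a core with degrees of freedom of its own would need a separate analysis. For a surplus angle the tip term in (\ref{main}) is formally negative when $0<|m|<\kappa$. This suggests bending instabilities, but we have not proved that they occur. It would be worthwhile to settle this point, and to extend the criterion to spinning branes.

\end{document}
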